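\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\phi}{\varphi}
\newcommand{\qbf}[1]{$#1$-QBF}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}

\title{$d$-QBF with Few Existential Variables:\\
A Short Proof of the Double-Exponential Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantified Boolean formula $\phi$ in CNF of constant arity can be evaluated
in time double-exponential in its number $k$ of existential variables and
polynomial in its size (Eriksson et al.~[IJCAI 24]). Grigorjew and
Lampis~[SAT 26] showed, by a recursive reduction, that an algorithm with running
time $2^{2^{o(k)}}|\phi|^{O(1)}$ would refute the ETH, already for arity $4$.

We give a simpler proof of their theorem. The reduction is a single explicit
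formula, and we verify it by giving a short strategy for each player. It needs
no recursive calls, no brute-force treatment of small instances, and no
estimates on how fast the instances shrink. A small change to the formula also
rules out time $2^{2^{o(\sqrt{k})}}|\phi|^{O(1)}$ for arity $3$. Both bounds
hold unless 3-SAT can be solved in time $2^{n^{o(1)}}$.
\end{abstract}

\section{Introduction}

In the Quantified Boolean Formula problem (QBF) we must evaluate a propositional
formula in which every variable is bound by an existential or a universal
quantifier. The problem is PSPACE-complete, and few natural parameters make it
tractable. One that does was found by Eriksson, Lagerkvist, Ordyniak, Osipov,
Panolan, and Rychlicki~\cite{Eriksson24}. For CNFs of constant arity, they showed
that QBF is FPT parameterized by the number $k$ of existential variables, with a
double-exponential dependence on $k$.

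Grigorjew and Lampis~\cite{GL26} proved that this dependence cannot be improved
to $2^{2^{o(k)}}$ for arity $4$, unless the Exponential Time Hypothesis (ETH) is
false. Their proof rewrites a DNF with $m$ terms as a quantified $4$-CNF with
only logarithmically many new existential variables. It is the only earlier
proof of the theorem that we know of.

\paragraph*{Our results}
We give a simpler, self-contained proof of the theorem of~\cite{GL26}
(Theorem~\ref{thm:four}). The required formula can be written down directly, as
display~\eqref{eq:main} below, and its verification takes two short paragraphs.

The same argument gives a bound for arity $3$: the dependence on $k$ cannot be
$2^{2^{o(\sqrt k)}}$ (Theorem~\ref{thm:three}). For this arity, \cite{GL26}
excludes $2^{o(k^2)}$ and conjectures that the full double-exponential bound
holds. Our result narrows this gap but does not close it.

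\paragraph*{Techniques}
We keep the basic mechanism of~\cite{GL26}, which builds on a reduction of Lampis
and Mitsou~\cite{LM17}. The existential player names a true term by its binary
index. The index is too long to fit in a clause, so the universal player is asked
to repeat its two halves in unary, using two groups of $\sqrt m$ variables. A
clause can then refer to a term through one variable from each group. The
difficulty is that the universal player may also switch on wrong variables.

In~\cite{GL26} this possibility is expressed as a new DNF, with a term for each
pair of a unary variable and a bit of the corresponding half of the index. That
DNF has $\Theta(\sqrt m\log m)$ terms and is passed to a recursive call. The
proof is therefore an induction on formula size. It involves padding at each
step, numerical estimates showing that the size drops, and a separate
brute-force construction for sizes up to $2^{60}$.

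We never form a new DNF. The existential player simply names a wrong variable by
a second index, and the formula checks that this index \emph{differs} from the
relevant half of the first. One index serves both groups, so it is exactly half
as long as the first. The universal player repeats it in unary in turn, and so on
down to a single bit. All rounds are thus of the same form, and all the ways in
which the existential player can win fit in one disjunction of $O(\log m)$
$3$-CNFs. We convert this to a CNF only once, at the end.

\paragraph*{Related work}
QBF is PSPACE-complete on formulas of bounded pathwidth~\cite{AO14}. It is FPT
parameterized by treewidth together with the number of
alternations~\cite{Chen04}, with a tower of exponentials as the parameter
dependence; see~\cite{FHP20} for lower bounds. Quantified disjunctions of CNFs,
our intermediate form, are studied by Eriksson et al.~\cite{Eriksson26} in the
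context of backdoors. Their ``squishing'' technique also arranges the disjuncts
in a square. It introduces an existential variable for every clause, and so does
not keep our parameter small.

Recent preprints report $2^{o(n)}$-time algorithms for
3-SAT~\cite{Claude26,OpenAI26}, which would make any statement ending in ``unless
the ETH is false'' vacuous. We make no use of them. Our reductions are
unconditional, and we state the consequence they really give, namely a
$2^{n^{o(1)}}$-time algorithm for 3-SAT. This is much faster than the reported
algorithms, and it would also refute the Weak ETH discussed in~\cite{SH26}. For
arity $4$, the reduction of~\cite{GL26} has the same consequence.

\section{Preliminaries}

A $d$-CNF is a conjunction of clauses with at most $d$ literals each, and a
\qbf{d} is a fully quantified $d$-CNF in prenex form. A DNF is a disjunction of
terms, each a conjunction of literals. We evaluate a quantified formula by the
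usual game: the two players assign their variables in the order of the prefix,
and the formula is true exactly when the existential player can force the matrix
to be true. The ETH~\cite{IPZ01} asserts that for some $c>1$, 3-SAT on $n$
variables has no $O(c^n)$-time algorithm. Logarithms are in base $2$.

We read a tuple of $\ell$ Boolean variables as a string in $\{0,1\}^\ell$. We
read a family of variables $(\alpha_u)_{u\in\{0,1\}^\ell}$ as the set
$A=\{u\mid \alpha_u\text{ is true}\}$, and write $\forall A$ to quantify all of
them universally. For sets of strings $A,B$, we write
$AB=\{uv\mid u\in A,\ v\in B\}$ for the set of concatenations.

We will use the textbook way of turning a disjunction into a CNF
(cf.~\cite{PG86}).

\begin{observation}\label{obs:or}
Given $d$-CNFs $F_1,\dots,F_N$ with $d\ge2$, we can construct in polynomial time
a $(d+1)$-CNF $G$, with a tuple $\mathbf{s}$ of at most $2N$ new variables, such
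that $F_1\lor\dots\lor F_N$ is equivalent to $\exists\mathbf{s}\,G$.
\end{observation}

\begin{proof}
Add a new literal $\neg s_i$ to every clause of $F_i$, and add the clause
$(s_1\lor\dots\lor s_N)$. Split this last clause by repeatedly replacing
$(l_1\lor\dots\lor l_t)$, for $t>3$, with
$(l_1\lor l_2\lor e)\land(\neg e\lor l_3\lor\dots\lor l_t)$, where $e$ is new.
This takes fewer than $N$ further variables.
\end{proof}

\section{Lower Bounds}

We first prove the theorem of Grigorjew and Lampis, and then adapt the proof to
arity $3$.

\subsection{Double-Exponential Lower Bound}

\begin{theorem}\label{thm:four}
If every \qbf{4} $\phi$ with $k$ existential variables can be evaluated in time
$2^{2^{o(k)}}|\phi|^{O(1)}$, then 3-SAT on $n$ variables can be solved in time
$2^{n^{o(1)}}$. In particular, there is no such algorithm for \qbf{4} unless the
ETH is false.
\end{theorem}

\begin{proof}
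From a DNF $\psi(\mathbf{x})$ with $m\ge3$ terms we build, in polynomial time, a
prefix $\mathcal{Q}$ over new variables and a $4$-CNF $G$ such that:
\begin{enumerate}
\item\label{c:equiv} under every assignment to $\mathbf{x}$, the formulas $\psi$
and $\mathcal{Q}\,G$ have the same value;
\item\label{c:few} $\mathcal{Q}$ has fewer than $12\log m$ existential variables.
\end{enumerate}
This suffices. Let $\psi$ be the negation of a $3$-CNF on $n$ variables, so that
we may assume $3\le m=O(n^3)$. Then $\forall\mathbf{x}\,\mathcal{Q}\,G$ is a
\qbf{4} of size $n^{O(1)}$ with $k=O(\log n)$, and it is false exactly when the
$3$-CNF is satisfiable. The assumed algorithm evaluates it in time
$2^{2^{o(\log n)}}n^{O(1)}=2^{n^{o(1)}}$.

\medskip\noindent\emph{Construction.}
Let $L=2^r$ be the smallest power of two with $2^L\ge m$, so $r\ge1$ and
$L<2\log m$. List the terms of $\psi$, with repetitions, as $T_u$ for
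$u\in\{0,1\}^L$. Let $S$ be the set of those $u$ for which $T_u$ is true under
$\mathbf{x}$. Thus $\psi$ is true if and only if $S\ne\emptyset$. We introduce
\begin{itemize}
\item for $0\le j\le r$, an existential string $p_j\in\{0,1\}^{2^j}$;
\item for $0\le j<r$, two universal sets $A_j,B_j\subseteq\{0,1\}^{2^j}$, given
by variables $\alpha_{j,u}$ and $\beta_{j,u}$.
\end{itemize}
We write $a_j$ and $b_j$ for the two halves of $p_{j+1}$, so that
$p_{j+1}=a_jb_j$, and we abbreviate
\[ R_0=\{p_0\},\qquad R_{j+1}=A_jB_j\quad(0\le j<r). \]
The set $R_j$ serves as the unary copy of $p_j$. Our formula has the prefix
\[ \exists p_r\ \forall A_{r-1},B_{r-1}\ \exists p_{r-1}\ \cdots\
   \forall A_0,B_0\ \exists p_0 \]
and the matrix
\begin{equation}\label{eq:main}
(R_r\subseteq S)\ \lor\ \bigvee_{j=0}^{r-1}
\Big[(p_j\ne a_j\ \land\ R_j\subseteq A_j)\ \lor\
     (p_j\ne b_j\ \land\ R_j\subseteq B_j)\Big].
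\end{equation}

\medskip\noindent\emph{Correctness.}
Suppose that $S=\emptyset$. The universal player answers each $p_{j+1}$ with
$A_j=\{a_j\}$ and $B_j=\{b_j\}$. Then $R_j=\{p_j\}$ for every $j$. Hence
$R_r\not\subseteq S$, while $R_j\subseteq A_j$ implies $p_j=a_j$, and
$R_j\subseteq B_j$ implies $p_j=b_j$. So every disjunct of~\eqref{eq:main} is
false.

Suppose that $S\ne\emptyset$. The existential player picks $p_r\in S$. For $j<r$
she picks $p_j$ in $W_j=(A_j\setminus\{a_j\})\cup(B_j\setminus\{b_j\})$ if this
set is non-empty, and arbitrarily otherwise. When the play is over, let $j$ be
the largest index with $R_j\subseteq\{p_j\}$; there is one, since $R_0=\{p_0\}$.
If $j=r$, then $R_r\subseteq S$. Otherwise $A_jB_j\not\subseteq\{a_jb_j\}$ by the
maximality of $j$, so $W_j\neq\emptyset$ and therefore $p_j\in W_j$. By symmetry,
say $p_j\in A_j\setminus\{a_j\}$. Then $p_j\ne a_j$ and
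$R_j\subseteq\{p_j\}\subseteq A_j$. In both cases~\eqref{eq:main} is true.

\medskip\noindent\emph{Arity and size.}
Each inclusion in~\eqref{eq:main} is a $3$-CNF:
\begin{align*}
R_r\subseteq S &\iff \bigwedge_{u,v}\ \bigwedge_{l\in T_{uv}}
   (\neg\alpha_{r-1,u}\lor\neg\beta_{r-1,v}\lor l),\\
R_j\subseteq A_j &\iff \bigwedge_{u,v}\
   (\neg\alpha_{j-1,u}\lor\neg\beta_{j-1,v}\lor\alpha_{j,uv})
   \qquad(0<j<r),\\
R_0\subseteq A_0 &\iff (p_0\lor\alpha_{0,0})\land(\neg p_0\lor\alpha_{0,1}),
\end{align*}
and likewise for $B_j$. These have polynomial size, because $2^L<m^2$. The
condition $p_j\ne a_j$ (or $p_j\neq b_j$) is a disjunction of $2^j$ formulas
$(y\lor y')\land(\neg y\lor\neg y')$, one for each pair $y,y'$ of corresponding
bits. Distributing, we can write~\eqref{eq:main} as a disjunction of
$N=1+\sum_{j<r}2\cdot2^j=2L-1$ formulas in $3$-CNF. Observation~\ref{obs:or}
turns it into a $4$-CNF $G$. We append the new existential variables to the
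prefix to obtain $\mathcal{Q}$, and Condition~\ref{c:equiv} holds. The strings
$p_j$ have $2L-1$ bits in total, so $\mathcal{Q}$ has at most
$2L-1+2N<6L<12\log m$ existential variables, which is Condition~\ref{c:few}.
\end{proof}

\subsection{A Lower Bound for Arity Three}

To save one literal per clause, we shorten the strings by one bit per round
instead of halving them. A single universal set per round is then enough.

\begin{theorem}\label{thm:three}
If every \qbf{3} $\phi$ with $k$ existential variables can be evaluated in time
$2^{2^{o(\sqrt k)}}|\phi|^{O(1)}$, then 3-SAT on $n$ variables can be solved in
time $2^{n^{o(1)}}$.
\end{theorem}

\begin{proof}
It suffices to achieve Condition~\ref{c:equiv} with a $3$-CNF and $O(\log^2m)$
existential variables, since then $\sqrt k=O(\log n)$ and we conclude as before.

Let $L=\lceil\log m\rceil\geq 2$, and define $T_u$ and $S$ as above. We use
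existential strings $p_j\in\{0,1\}^j$ for $1\le j\le L$, and universal sets
$A_j\subseteq\{0,1\}^j$, given by variables $\alpha_{j,u}$, for $1\le j<L$. Write
$p_{j+1}=a_jb_j$, where $b_j$ is now just the last bit, and let $R_1=\{p_1\}$ and
$R_{j+1}=A_j\{b_j\}$. The formula is
\[ \exists p_L\,\forall A_{L-1}\,\exists p_{L-1}\cdots\forall A_1\,\exists p_1\
\Big[(R_L\subseteq S)\lor\bigvee_{j=1}^{L-1}
(p_j\ne a_j\ \land\ R_j\subseteq A_j)\Big]. \]

If $S=\emptyset$, the universal player plays $A_j=\{a_j\}$. Then $R_j=\{p_j\}$
for all $j$, and every disjunct is false. If $S\ne\emptyset$, the existential
player picks $p_L\in S$, and then $p_j\in A_j\setminus\{a_j\}$ whenever she can.
Take the largest $j$ with $R_j\subseteq\{p_j\}$. If $j=L$, then $R_L\subseteq S$.
Otherwise $A_j\{b_j\}\not\subseteq\{a_jb_j\}$, so $p_j\in A_j\setminus\{a_j\}$
and the disjunct with index $j$ is true.

The inclusion $R_1\subseteq A_1$ is a $2$-CNF as before. For $1<j<L$, the
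inclusion $R_j\subseteq A_j$ is the disjunction, over $c\in\{0,1\}$, of the
$2$-CNFs
\[ (b_{j-1}=c)\land\bigwedge_u(\neg\alpha_{j-1,u}\lor\alpha_{j,uc}). \]
The inclusion $R_L\subseteq S$ has the same form, with a clause
$(\neg\alpha_{L-1,u}\lor l)$ for each $u$ and each $l\in T_{uc}$. After expanding
each $p_j\ne a_j$ bit by bit, the matrix is a disjunction of $O(L^2)$ $2$-CNFs of
polynomial size. The strings $p_j$ have $O(L^2)$ bits in total, so
Observation~\ref{obs:or} gives the required $3$-CNF.
\end{proof}

\section{Conclusions and Open Problems}

The double-exponential lower bound for \qbf{4} follows from one explicit game, in
which the length of the existential player's move halves in every round. For
arity $3$ our moves shrink by only one bit per round, and this is the source of
the square root in Theorem~\ref{thm:three}. The conjecture of~\cite{GL26} that
the square root is unnecessary remains open. Is it true, or can \qbf{3} be solved
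in time $2^{2^{o(k)}}|\phi|^{O(1)}$?

Like the reduction of~\cite{GL26}, our proof of Theorem~\ref{thm:four} uses
$\Theta(\log\log m)$ quantifier blocks. It therefore does not answer their other
question, whether a constant number of blocks already forces a double-exponential
dependence on $k$.

\end{document}
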